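\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}

\def\ca{\circlearrowright}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}

\begin{document}

\title{Saturation of Cyclically Ordered Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Neill and Spiro found the order of magnitude of the saturation function for seven of the eight cyclically ordered (that is, convex geometric) $3$-uniform hypergraphs with two edges. For the eighth they left a gap between $n$ and $n\log n$. We close this gap: the function is linear.

Their work leaves open whether the saturation function of a cyclically ordered hypergraph always grows like an integer power of $n$, as it does for graphs. We show that it does not, already for a single forbidden $3$-uniform hypergraph. The orders $n^{3/2}$, $n\log n$, $n\log\log n$ and $n\log^* n$ all occur, and so does every further level of the inverse Ackermann hierarchy. In particular, there are infinitely many orders of magnitude.

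We also determine the semisaturation function of every cyclically ordered $3$-uniform hypergraph up to a polylogarithmic factor. Its exponent is $0$, $1$, $3/2$ or $2$, and we characterize the four cases.
\end{abstract}

\section{Introduction}

A structure is \emph{saturated} with respect to a forbidden substructure if it avoids it but has no proper extension that does. While extremal problems ask how large such a structure can be, saturation problems ask how small it can be. Their study goes back to Erd\H os, Hajnal and Moon \cite{ehm}, and \cite{survey} surveys the area.

In many settings saturation functions have very few possible orders of magnitude, although the corresponding extremal functions are wild. Here we look at hypergraphs whose vertices lie on a circle. It turns out that the picture changes completely as we pass from pairs to triples.

\subsection{Saturation functions}

Throughout, a \emph{$3$-graph} is a $3$-uniform hypergraph with a cyclically ordered vertex set. These are also called convex geometric hypergraphs, since their edges can be drawn as triangles spanned by points in convex position. A \emph{copy} of $F$ in $H$ is given by an injection of the vertices that preserves the clockwise order and takes edges to edges. If there is no copy, then $H$ \emph{avoids} $F$. We write $|H|$ for the number of edges of $H$. Forbidden $3$-graphs have at least one edge, and the constants in asymptotic notation may depend on them.

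A \emph{host} $H$ is \emph{semisaturated} for $F$ if adding any missing triple creates a copy of $F$ that uses this triple. It is \emph{saturated} if it also avoids $F$. The minimum numbers of edges in such hosts on $n$ vertices are denoted by $ssat_\ca(n,F)$ and $sat_\ca(n,F)$, respectively. Thus $ssat_\ca(n,F)\le sat_\ca(n,F)$. For a family $\PP$, we denote by $sat_\ca(n,\PP)$ the minimum number of edges in a maximal $3$-graph on $n$ vertices that avoids every member of $\PP$.

\subsection{A brief history}

The saturation function is either bounded or linear for graphs (K\'aszonyi and Tuza \cite{kt}), for $0$-$1$ matrices (Fulek and Keszegh \cite{fk}), and for linearly and cyclically ordered graphs (Bo\v skovi\'c and Keszegh \cite{bk}). For $d$-dimensional $0$-$1$ matrices, Geneson and Tsai \cite{gt} showed that the semisaturation function always has the order of an integer power of $n$. Logarithmic factors are known to appear when the edges carry extra data, such as colors \cite{korandi}, orientations \cite{bkor,fhpz} or a linear order \cite{bkedge}.

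Pikhurko \cite{pikhurko} proved the upper bound $O(n^{r-1})$ for finite families of $r$-uniform hypergraphs, also in the linearly ordered setting. O'Neill and Spiro \cite{os} initiated the study of the cyclic case. They deduced the same bound there, so that
\begin{equation}\label{eq:quad}
sat_\ca(n,F)=O(n^2)\quad\text{for every $3$-graph $F$.}
\end{equation}
They went on to consider the eight $3$-graphs with two edges, whose extremal functions are studied in \cite{fmov}. For seven of them they showed that the saturation function is $\Theta(n)$ or $\Theta(n^2)$. The remaining one is called $S_3$ and consists of two crossing triangles with a common vertex. For it they proved
\[
n\le sat_\ca(n,S_3)\le 3n\log_2 n .
\]
This leaves two questions. What is the order of magnitude for $S_3$? And can the saturation function of a cyclically ordered hypergraph have an order other than an integer power of $n$? To our knowledge both have remained open.

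\subsection{Our results}

We answer both questions. First, $sat_\ca(n,S_3)\le 3n-8$, so the logarithm is not needed (Theorem \ref{thm:s3}). This completes the list of orders of magnitude in \cite{os}.

Second, larger $3$-graphs do produce logarithms, and much more. There is a single $3$-graph with saturation function $\Theta(n^{3/2})$ (Theorem \ref{thm:half}). There are also single $3$-graphs with saturation functions
\[
\Theta(n\log n),\quad \Theta(n\log\log n),\quad \Theta(n\log^*n),\quad \Theta(n\log^{**}n),\quad\dots
\]
(Theorem \ref{thm:ack}). Hence the dichotomy for cyclically ordered graphs cannot be extended to $3$-graphs with any finite number of classes. In all these examples the semisaturation function has the same order as the saturation function.

The examples come from one general statement, Theorem \ref{thm:transfer}. It turns a covering problem about cyclically ordered graphs into the saturation problem of a single $3$-graph. The source of the new orders is that an edge of the forbidden $3$-graph may require some structure to lie \emph{between} two of its vertices. The host must then provide this structure between almost every pair of vertices, however close they are.

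Finally, we show that for semisaturation $3/2$ is the only non-integer exponent. The exponent of any given $3$-graph can be read off from simple local conditions (Theorem \ref{thm:semi}).

Section \ref{sec:s3} deals with $S_3$. Section \ref{sec:transfer} proves the general statement, and Section \ref{sec:orders} applies it. Section \ref{sec:semi} is about semisaturation, and Section \ref{sec:disc} lists some open problems.

\section{Saturation of two crossing triangles}\label{sec:s3}

We begin with some conventions. The vertices of a host are $0,1,\dots,n-1$ in clockwise order, and we compute with them modulo $n$. We write $xy$ and $xyz$ for pairs and triples. The \emph{link} of a vertex $x$ in $H$ is the graph of those pairs $yz$ for which $xyz$ is an edge. Two pairs \emph{cross} if their four endvertices are distinct and alternate around the circle.

\begin{defi}
The $3$-graph $S_3$ has the vertices $u_0,u_1,u_2,u_3,u_4$ in clockwise order and the edges $u_0u_1u_3$ and $u_0u_2u_4$.
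\end{defi}

Thus $H$ avoids $S_3$ if and only if no link of $H$ contains two crossing pairs.

\begin{thm}\label{thm:s3}
For $n\ge5$ we have $n\le sat_\ca(n,S_3)\le 3n-8$.
\end{thm}

\begin{proof}
The lower bound is from \cite{os}: a triple of consecutive vertices lies in no copy of $S_3$, so every saturated host contains all $n$ such triples.

For the upper bound, let $H_0$ consist of the triples $\{0,b,b+1\}$ with $1\le b\le n-2$. The link of $0$ consists of pairs of consecutive vertices, and in any other link all pairs contain $0$. So $H_0$ avoids $S_3$. Extend it arbitrarily to a saturated host $H$.

Let $abc$ be an edge of $H$ with $0<a<b<c\le n-1$. If $c>b+1$, then $ac$ crosses $\{0,b+1\}$ in the link of $b$. If $a<b-1$, then $ac$ crosses $\{0,b-1\}$ in the link of $b$. Hence $a=b-1$ and $c=b+1$, and at most $n-3$ edges of $H$ miss the vertex $0$. The link of $0$ is an outerplanar graph on $n-1$ vertices, so at most $2n-5$ edges contain $0$.
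\end{proof}

\section{Saturation and covers}\label{sec:transfer}

The \emph{codegree} of a pair in $H$ is the number of edges containing it. The pairs of positive codegree form the \emph{shadow} $\partial H$, a cyclically ordered graph with at most $3|H|$ edges. Two vertices are \emph{neighbors} in $H$ if they are adjacent in $\partial H$.

Three vertices $x,y,z$ in clockwise order split the other vertices into three possibly empty intervals, called the \emph{gaps} of the triple. The gap between $x$ and $y$ is the gap \emph{after} $x$, and it is \emph{opposite} to $z$.

\begin{defi}
An edge of a $3$-graph is \emph{light} if all three of its pairs have codegree one.
\end{defi}

The following observation is behind our lower bounds.

\begin{obs}\label{obs:light}
Let $H$ be semisaturated for $F$, and let $e$ be a triple that is independent in $\partial H$. Then $H+e$ contains a copy of $F$ in which $e$ is a light edge.
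\end{obs}

\begin{proof}
The triple $e$ is missing from $H$, and no edge of $H$ shares a pair with it.
\end{proof}

\begin{defi}
A \emph{rooted graph} is a cyclically ordered graph with three distinguished vertices, its \emph{roots}. Let $\QQ$ be a finite non-empty family of rooted graphs. A cyclically ordered graph $G$ is a \emph{$\QQ$-cover} if every independent triple of $G$ is the set of roots of a (not necessarily induced) copy in $G$ of a member of $\QQ$. The minimum number of edges in a $\QQ$-cover on $n$ vertices is denoted by $cov(n,\QQ)$.
\end{defi}

A cover is not required to avoid anything, which makes covers much easier to construct than saturated hosts. This section is devoted to the following theorem.

\begin{thm}\label{thm:transfer}
For every finite non-empty family $\QQ$ of rooted graphs there are a $3$-graph $F$ and a constant $c$ such that
\[
\tfrac13\, cov(n,\QQ)\le ssat_\ca(n,F)\le sat_\ca(n,F)=O\bigl(n+cov(n-c,\QQ)\bigr).
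\]
\end{thm}

We first show how one $3$-graph can stand in for a finite family. Then we encode covers by a finite family.

\subsection{From a family to a single hypergraph}

The host below surrounds a long interval with a bounded configuration that controls what can be added inside the interval. This idea is borrowed from the witnesses used to prove bounded saturation of matrices \cite{berendsohn,fk} and of ordered graphs \cite{bk}. In our case the interval is not empty, but carries a saturated host of its own.

\begin{lem}\label{lem:single}
Let $\PP$ be a finite non-empty family of forbidden $3$-graphs. There are a $3$-graph $F$ and a constant $c$ with the following properties.
\begin{enumerate}
\item Every light edge of $F$ is a light edge of some copy in $F$ of a member of $\PP$.
\item $sat_\ca(n,F)\le sat_\ca(n-c,\PP)+O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $F$ from a frame and some parts $P_1,\dots,P_t$. Each part has a linearly ordered set of vertices called its \emph{base}.

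A \emph{fork} has a base $x<y<z$, one more vertex $h$ called its \emph{apex}, and the two edges $hxy$ and $hxz$. The parts $P_1,P_2,P_3$ and $P_t$ are forks. The parts $P_4,\dots,P_{t-1}$ are all the linearly ordered hypergraphs obtained by cutting the cyclic order of a member of $\PP$ at some place. The base of such a part is its whole vertex set.

Choose $m\ge 4t+2$ so that every part has at most $m-2$ vertices. The \emph{frame} has the vertices $f_1,\dots,f_m$ in clockwise order, and its edges are all triples except $f_1f_2f_3$. To obtain $F$, insert the base of $P_i$ between $f_{4i}$ and $f_{4i+1}$ for every $i$, and place the four apices as follows:
\begin{itemize}
\item the apex of $P_1$ is a new vertex between $f_3$ and $f_4$;
\item the apex of $P_2$ is $f_8$, and the apex of $P_3$ is $f_{13}$;
\item the apex of $P_t$ is a new vertex between $f_{4t+1}$ and $f_{4t+2}$.
\end{itemize}
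The edges of $F$ are those of the frame and of the parts. No edge of the frame or of a fork is light, so the first property holds.

Let $F_i$ be obtained from $F$ by deleting those vertices of $P_i$ that are not in the frame. In $F_i$ the vertices $f_{4i}$ and $f_{4i+1}$ are consecutive. Divide $n$ vertices into intervals, in clockwise order, as
\[
\{\ell\},\quad I,\quad \{\rho\},\quad \Sigma_1,\ \dots,\ \Sigma_t ,
\]
where $|\Sigma_i|=|V(F_i)|-2$. The number $c$ of vertices outside $I$ is a constant. For every $i$ put a copy of $F_i$ on $\{\ell,\rho\}\cup\Sigma_i$, with $f_{4i}$ at $\ell$ and $f_{4i+1}$ at $\rho$. On $I$ put a host $J$ that is saturated for $\PP$ and has $sat_\ca(n-c,\PP)$ edges. Call the resulting $3$-graph $H_0$. No edge of $H_0$ meets both $I$ and its complement.

We check that $H_0$ avoids $F$. Suppose that it contains a copy of $F$, and let $K$ be the image of the frame. Any two vertices of $K$ are neighbors, so $K$ lies inside $I$ or outside $I$. The first is impossible, as $K$ contains a complete $3$-graph on $m-1$ vertices and hence a member of $\PP$. Outside $I$, a vertex that is not a frame vertex of any $F_i$ has fewer than $m-1$ neighbors. Also, vertices in different sets $\Sigma_i$ are not neighbors. So $V(K)$ is the vertex set of the frame of one $F_i$.

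Exactly one triple of this set is missing from $H_0$, and it has to be the image of $f_1f_2f_3$. Since the clockwise order is preserved, every $f_j$ is mapped to the vertex $f_j$ of $F_i$. Consequently the base of $P_i$ is mapped between $\ell$ and $\rho$, that is, into $I$. If $P_i$ is a fork, then its apex is mapped outside $I$, and we get an edge meeting both $I$ and its complement. Otherwise we get a member of $\PP$ in $J$. Both are contradictions.

Now extend $H_0$ arbitrarily to a host $H$ that is saturated for $F$. We count the edges of $H$ according to the number of their vertices outside $I$.

A copy of a member of $\PP$ inside $I$ is a copy of one of the parts $P_i$ with $4\le i\le t-1$, and together with $F_i$ it would form a copy of $F$. So $H$ avoids $\PP$ inside $I$. As $J$ is saturated, the edges of $H$ inside $I$ are exactly those of $J$.

Let $h\notin I$. A fork with apex $h$ and base in $I$ would form a copy of $F$ together with
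\[
F_2\text{ if }h=\ell,\qquad F_3\text{ if }h=\rho,\qquad F_t\text{ if }h\in\Sigma_1,\qquad F_1\text{ if }h\in\Sigma_2\cup\dots\cup\Sigma_t .
\]
Hence in the link of $h$ every vertex of $I$ is adjacent to at most one later vertex of $I$. This leaves at most $cn$ edges with exactly one vertex outside $I$. Finally, at most $c^2n$ triples have two or more vertices outside $I$. Altogether $|H|\le |J|+O(n)$.
\end{proof}

\subsection{From graphs to hypergraphs}

Given a cover $G$, we would like to take a $3$-graph whose shadow contains $G$. The difficulty is that the edges of this $3$-graph should not themselves complete a forbidden copy. We therefore make each of them have a gap that is too narrow, in a sense that can be detected by codegrees. From now on let $s=70$.

\begin{lem}\label{lem:host}
Let $N$ be large enough and let $G$ be a cyclically ordered graph on $N$ vertices. There is a $3$-graph $J$ on the same vertices, and for every vertex $x$ there is a positive integer $w(x)\le \deg_G(x)/4+s$, such that the following hold with $A(x)=\{x+1,\dots,x+w(x)\}$ and $\mu(x)=x+w(x)+1$.
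\begin{enumerate}
\item Every edge of $G$ has codegree at least $2$ in $J$.
\item For every $x$, the pair $x\mu(x)$ has codegree at least $s$, while every pair $xy$ with $y\in A(x)$ has codegree less than $s$.
\item Every pair has codegree less than $2s$.
\item Every edge of $J$ contains some vertex $x$ together with a vertex of $A(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(x)$ be the least positive multiple of $s$ that is at least $\deg_G(x)/4$. For large $N$ we have $w(x)+1\le N/3$. The $3$-graph $J$ has edges of two kinds.

For the first kind, go through the edges of $G$ one at a time. Let $xy$ be the current edge, named so that $\deg_G(x)\ge\deg_G(y)$. We choose two distinct vertices $p\in A(x)\setminus\{y\}$, called the \emph{pages} of $xy$, and add the two triples $xyp$. We maintain the rule that a vertex is a page of at most $32$ edges of $G$ that have a given endvertex. The edges at $x$ use $2\deg_G(x)$ pages in total, so the rule at $x$ excludes at most $\deg_G(x)/16$ vertices. The same bound holds for the rule at $y$. Together with $y$ and the first page, at most
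\[
\deg_G(x)/8+2\le w(x)/2+2<w(x)
\]
vertices are excluded, so both pages can be chosen. A given pair lies in at most $2$ of these triples as the edge $xy$, and in at most $2\cdot32$ of them as an endvertex and a page. So it lies in at most $66$ triples of the first kind.

The edges of the second kind are the triples $\{x,x+j,\mu(x)\}$ for all vertices $x$ and all $1\le j\le s$. A given pair occurs at most once in the form $\{x,x+j\}$. It occurs at most twice in the form $\{x+j,\mu(x)\}$. Indeed, once we decide which of its vertices is $\mu(x)$, we know the clockwise distance $w(x)+1-j$ from the other vertex to it. Modulo $s$ this determines $j$, and hence also $x$. Finally, as $w(x)+1\le N/3$, a pair has the form $x\mu(x)$ for at most one $x$.

Thus the pairs $x\mu(x)$ have codegree between $s$ and $s+69$, and all other pairs have codegree at most $69$. If $y\in A(x)$, then $y\ne\mu(x)$. Also $x\neq\mu(y)$, since the clockwise distance from $y$ to $x$ is more than $N/3$. This proves the second and third properties. The other two hold by construction.
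\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $q$ be the largest number of vertices in a member of $\QQ$. We define a finite family $\PP$ with two types of members. A \emph{book} consists of $2s$ edges through a common pair, and $\PP$ contains all books, in all cyclic orders. In addition, $\PP$ contains every $3$-graph $P$ on at most $q^2+3(s+1)$ vertices that has an edge $e$, called a \emph{main edge}, such that
\begin{enumerate}
\item[(a)] $P-e$ has no light edge;
\item[(b)] $e$ is the set of roots of a copy of a member of $\QQ$ in $\partial(P-e)$;
\item[(c)] for every $x\in e$, the gap of $e$ after $x$ contains a vertex $y$ such that $xy$ has codegree at least $s$ in $P-e$.
\end{enumerate}
Here $P-e$ has the same vertices as $P$. Let $F$ and $c$ be given by Lemma \ref{lem:single} for this family.

For the lower bound, let $H$ be semisaturated for $F$ and let $e$ be an independent triple of $\partial H$. By Observation \ref{obs:light} and Lemma \ref{lem:single}, $e$ is a light edge of a copy of some $P\in\PP$ in $H+e$. Books have no light edges, and by (a) a light edge of any other member is a main edge. So by (b), $e$ is the set of roots of a copy of a member of $\QQ$ in $\partial H$. Thus $\partial H$ is a $\QQ$-cover, and $3|H|\ge cov(n,\QQ)$.

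For the upper bound, by Lemma \ref{lem:single} it suffices to prove that
\[
sat_\ca(N,\PP)=O\bigl(N+cov(N,\QQ)\bigr).
\]
Let $G$ be a $\QQ$-cover on $N$ vertices with $cov(N,\QQ)$ edges, and take $J$, $A$ and $\mu$ from Lemma \ref{lem:host}.

We claim that $J$ avoids $\PP$. It contains no book by the third property in Lemma \ref{lem:host}. By the fourth property, every edge $e$ of $J$ has a vertex $x$ such that the gap of $e$ after $x$ is contained in $A(x)$. By the second property, this gap has no vertex $y$ as required in (c). So no edge of $J$ can be a main edge.

Extend $J$ arbitrarily to a host $J^*$ that is saturated for $\PP$. Let $W$ consist of the edges of $G$ and of all pairs $xy$ with $y\in A(x)\cup\{\mu(x)\}$. Then
\[
|W|\le |E(G)|+\sum_x\bigl(w(x)+1\bigr)\le \tfrac32|E(G)|+(s+1)N .
\]

We show that every edge of $J^*$ contains a pair from $W$. The edges of $J$ do. Suppose that an edge $e$ of $J^*$ does not. Then $e\notin J$, and $e$ is independent in $G$, so it is the set of roots of a copy $Q$ in $G$ of a member of $\QQ$. Moreover, for every $x\in e$ the vertex $\mu(x)$ lies in the gap of $e$ after $x$.

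Let $P$ consist of the vertices of $Q$, the edge $e$, two edges of $J$ through each edge of $Q$, and $s$ edges of $J$ through each of the three pairs $x\mu(x)$ with $x\in e$. It has at most $q+2\binom q2+3(s+1)=q^2+3(s+1)$ vertices, and it satisfies (a), (b) and (c). So $J^*$ contains a member of $\PP$, a contradiction.

As $J^*$ has no book, all its codegrees are less than $2s$. Therefore $|J^*|\le 2s|W|$, which finishes the proof.
\end{proof}

\section{New orders of magnitude}\label{sec:orders}

It remains to find families of rooted graphs whose covers have the desired sizes.

\subsection{A fractional exponent}

\begin{defi}
Let $X$ be the rooted graph on the vertices $a,c',b,a',c,b'$, in clockwise order, with roots $a,b,c$ and edges $aa'$, $bb'$, $cc'$.
\end{defi}

So a triple is the set of roots of a copy of $X$ exactly when each of its vertices is adjacent to a vertex of the opposite gap.

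\begin{claim}\label{claim:x}
$cov(n,\{X\})=\Theta(n^{3/2})$.
\end{claim}

\begin{proof}
For the upper bound let $d=\lceil\sqrt n\rceil$. Join any two vertices whose distance along the circle is at most $d$. Also join each vertex divisible by $d$ to all other vertices. This gives $O(n^{3/2})$ edges. Every gap of an independent triple has at least $d$ vertices, so it contains a vertex divisible by $d$, which is adjacent to the opposite vertex.

For the lower bound let $G$ be a cover, let $d=\lfloor\sqrt n\rfloor$, and take $d$ disjoint intervals of $d$ vertices each. Let $B$ be one of them. If $B$ is a clique, then it spans $\binom d2$ edges. Otherwise take non-adjacent vertices $a,b\in B$. Every vertex $z\notin B$ is adjacent to a vertex of $B$. This is clear if $z$ is adjacent to $a$ or $b$. If it is not, then $abz$ is independent, and its gap opposite to $z$ is contained in $B$. So in both cases $\Omega(n)$ edges meet $B$. An edge meets at most two of the intervals, and hence $G$ has $\Omega(n^{3/2})$ edges.
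\end{proof}

Theorem \ref{thm:transfer} and Claim \ref{claim:x} give the following.

\begin{thm}\label{thm:half}
There is a $3$-graph $F$ for which both $sat_\ca(n,F)$ and $ssat_\ca(n,F)$ are $\Theta(n^{3/2})$.
\end{thm}

\subsection{The inverse Ackermann hierarchy}

For $k\ge2$, a \emph{$k$-spanner} is a linearly ordered graph in which any two vertices $a<b$ are joined by an increasing path with at most $k$ edges. Let $T_k(n)$ be the minimum number of edges in a $k$-spanner on $n$ vertices.

The order of $T_k$ is known. Put $\lambda_2(n)=\lceil\log_2n\rceil$. For even $k\ge4$, let $\lambda_k(n)$ be the number of times $\lambda_{k-2}$ has to be applied to $n$ to reach a value at most $1$. Thus $\lambda_4=\log^*$, $\lambda_6=\log^{**}$, and so on. These functions are unbounded and satisfy $\lambda_{k+2}=o(\lambda_k)$. By results of Alon and Schieber \cite{as} (see also \cite{bts} and the survey \cite{rask}), for fixed $k$ we have
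\begin{equation}\label{eq:spanner}
T_3(n)=\Theta(n\log\log n)\qquad\text{and}\qquad T_k(n)=\Theta(n\lambda_k(n))\ \text{ for even }k\ge2 .
\end{equation}

Note that $T_k$ is non-decreasing and that $T_k(n)\ge n-1$. Moreover $T_k(2n)\le 2T_k(n)+2n$, as we can take a spanner on each half and join the last vertex of the first half to all other vertices. So changing $n$ by a constant factor does not change the order of $T_k(n)$.

\begin{defi}
The family $\mathcal C_k$ consists of the rooted cycles that visit their vertices in clockwise order and are divided by the roots into three paths, each having at least $2$ and at most $k$ edges.
\end{defi}

\begin{claim}\label{claim:cycles}
$cov(n,\mathcal C_k)=\Theta(T_k(n))$ for every $k\ge2$.
\end{claim}

\begin{proof}
For the upper bound take a smallest $k$-spanner on $0,1,\dots,2n-1$. Delete the edges whose endvertices differ by at least $n$, and reduce the other edges modulo $n$. In the resulting graph, from any vertex $a$ to any other vertex $b$ there is a path with at most $k$ edges that moves clockwise within the arc from $a$ to $b$. For an independent triple, the three such paths between its vertices have at least two edges each, and they form a member of $\mathcal C_k$. Thus $cov(n,\mathcal C_k)\le T_k(2n)$.

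For the lower bound let $G$ be a cover with $m$ edges, and let $Y$ be the linearly ordered set of the first $\lfloor n/2\rfloor$ vertices. Call a vertex \emph{big} if its degree is at least $n/4$. There are at most $8m/n$ big vertices. Take the graph induced by $G$ on $Y$, and join every big vertex of $Y$ to all other vertices of $Y$. The result has at most $5m$ edges.

It is also a $k$-spanner. Indeed, let $a<b$ be non-adjacent in it. Then neither $a$ nor $b$ is big, so some vertex $z\notin Y$ is adjacent to neither of them in $G$. The member of $\mathcal C_k$ rooted at $abz$ contains an increasing path from $a$ to $b$ with at most $k$ edges. Therefore $5m\ge T_k(\lfloor n/2\rfloor)$.
\end{proof}

Combining Theorem \ref{thm:transfer}, Claim \ref{claim:cycles} and \eqref{eq:spanner}, we obtain infinitely many orders of magnitude.

\begin{thm}\label{thm:ack}
For every $k\ge2$ there is a $3$-graph $F$ for which both $sat_\ca(n,F)$ and $ssat_\ca(n,F)$ are $\Theta(T_k(n))$. In particular, this common order can be $n\log\log n$, and it can be $n\lambda_k(n)$ for any even $k\ge 2$.
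\end{thm}

\section{Semisaturation}\label{sec:semi}

Theorem \ref{thm:ack} shows that an exact classification of semisaturation functions needs infinitely many classes. Up to polylogarithmic factors, four classes are enough.

\begin{defi}
An edge $xyz$ of a $3$-graph is \emph{short} if its vertices can be named so that the gap between $x$ and $y$ is empty and the pairs $xz$ and $yz$ have codegree one. A light edge is \emph{locked} if each of its vertices has a neighbor in the opposite gap.
\end{defi}

\begin{thm}\label{thm:semi}
Let $F$ be a $3$-graph. If some edge of $F$ consists of three consecutive vertices of degree one, then $ssat_\ca(n,F)=O(1)$. Otherwise exactly one of the following cases holds.
\begin{enumerate}
\item $F$ has a short edge, and it has a light edge that is not locked. Then $ssat_\ca(n,F)$ is $\Omega(n)$ and $O(n\log^3n)$.
\item $F$ has a short edge and a light edge, and all its light edges are locked. Then $ssat_\ca(n,F)$ is $\Omega(n^{3/2})$ and $O(n^{3/2}\log^3n)$.
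\item $F$ has no short edge or no light edge. Then $ssat_\ca(n,F)=\Theta(n^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v=|V(F)|$. Suppose first that an edge of $F$ consists of three consecutive vertices of degree one. Take a complete $3$-graph on $3v+3$ vertices and leave all other vertices isolated. Any missing triple has a gap containing at least $v$ vertices of the complete $3$-graph, and the rest of $F$ can be placed there. So this host is semisaturated.

From now on assume that $F$ has no such edge. We start with the lower bounds, so let $H$ be semisaturated for $F$. It cannot have three consecutive isolated vertices, since adding this triple would create no copy of $F$ that uses it. Hence $|H|=\Omega(n)$.

If all light edges of $F$ are locked, then by Observation \ref{obs:light} the graph $\partial H$ is an $\{X\}$-cover. So $|H|=\Omega(n^{3/2})$ by Claim \ref{claim:x}.

If $F$ has no light edge, then $\partial H$ has no independent triple. By Mantel's theorem applied to its complement, it has $\Omega(n^2)$ edges. If $F$ has no short edge, then for all $x$ and all $z\notin\{x,x+1\}$ the vertex $z$ is a neighbor of $x$ or of $x+1$. Otherwise the triple $\{x,x+1,z\}$ would be missing from $H$ and could only be added as a short edge. Again $\partial H$ has $\Omega(n^2)$ edges. Together with \eqref{eq:quad} this settles the third case.

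We turn to the upper bounds in the first two cases, for large $n$. For $1\le 2^j\le n$, a \emph{$j$-portal} is an interval of $v$ vertices whose first vertex, as an element of $\{0,\dots,n-1\}$, is divisible by $2^j$. If $g\ge2v$ and $g/4<2^j\le g/2$, then every interval of at least $g$ vertices contains a $j$-portal.

For a vertex $x$, let $M(x)$ be the union, over all $j$, of the $j$-portals whose first vertex is at distance at most $10\cdot2^j$ from $x$ along the circle. Then $|M(x)|=O(\log n)$. Put $D=2v$ in the first case and $D=\lceil\sqrt n\rceil$ in the second, and choose $j_0$ with $D/4<2^{j_0}\le D/2$. The host $H$ consists of the following triples:
\begin{enumerate}
\item[(i)] those having two gaps with fewer than $2v$ vertices each;
\item[(ii)] those contained in $\{a,b\}\cup M(a)$, where $b\in\{a+1,\dots,a+D\}$;
\item[(iii)] in the second case only, those contained in $\{x\}\cup M(x)\cup\Pi$, where $x$ is a vertex and $\Pi$ is a $j_0$-portal.
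\end{enumerate}
These are $O(n)$, $O(nD\log^3n)$ and $O(n^{3/2}\log^3n)$ triples, respectively, so $H$ has the required size. By (ii), every set $\{x\}\cup M(x)$ spans a complete $3$-graph.

Let $abc$ be a missing triple, in clockwise order. Let $g_1,g_2,g_3$ be the sizes of its gaps after $a$, $b$ and $c$, with the names chosen so that $g_1$ is the smallest. By (i) we have $g_2,g_3\ge2v$. For $i=2,3$ take a $j$-portal $\Pi_i$ in the $i$th gap, where $g_i/4<2^j\le g_i/2$. Its first vertex is at distance at most $g_i+g_1+2\le10\cdot2^j$ from each of $a$, $b$ and $c$. Hence
\[
\Pi_2\cup\Pi_3\subseteq M(a)\cap M(b)\cap M(c).
\]

Suppose that $g_1<D$. Map a short edge of $F$ to $abc$ so that $a$ and $b$ bound its empty gap and the pairs $ac$ and $bc$ have codegree one. Map the vertices in its other two gaps into $\Pi_2$ and $\Pi_3$, keeping their order. Every other edge of $F$ is mapped into $\{c\}\cup M(c)$ or into $\{a,b\}\cup M(a)$, and so to an edge of $H$.

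Suppose that $g_1\ge D$. We map a light edge of $F$ to $abc$, and the vertices in its gaps into $\Pi_1$, $\Pi_2$ and $\Pi_3$, where $\Pi_1$ is a portal in the first gap. The image of any other edge then contains at most one of $a$, $b$ and $c$. In the second case, let $\Pi_1$ be a $j_0$-portal. Then all these images are in $H$ by (iii). In the first case, let $\Pi_1$ be a $j$-portal with $g_1/4<2^j\le g_1/2$, so that $\Pi_1\subseteq M(a)\cap M(b)$. Use a light edge that is not locked, and map to $c$ a vertex of it that has no neighbor in the opposite gap. Then every other edge is mapped into $\{x\}\cup M(x)$ for some $x\in\{a,b,c\}$.

In every case adding $abc$ creates a copy of $F$ that uses it, so $H$ is semisaturated.
\end{proof}

\section{Discussion}\label{sec:disc}

For cyclically ordered graphs, the semisaturation function and the saturation function can have the same two orders of magnitude \cite{bk}. For $3$-graphs, Theorem \ref{thm:semi} gives the possible exponents of semisaturation. All four also occur for saturation: a single edge gives $0$, the exponents $1$ and $2$ appear in \cite{os}, and Theorem \ref{thm:half} gives $3/2$. We do not know whether the requirement that the host avoid $F$ can produce others.

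\begin{prob}
For which $\gamma$ is there a $3$-graph $F$ with $sat_\ca(n,F)=n^{\gamma+o(1)}$?
\end{prob}

We made no attempt to optimize the logarithmic factors in Theorem \ref{thm:semi}. The largest function that we can realize in its first case is $n\log n$.

\begin{prob}
Is $ssat_\ca(n,F)=O(n\log n)$ for every $F$ in the first case of Theorem \ref{thm:semi}? Is $ssat_\ca(n,F)=O(n^{3/2})$ for every $F$ in the second case?
\end{prob}

By Theorem \ref{thm:s3} and \cite{os}, every $3$-graph with two edges has a linear or a quadratic saturation function. The $3$-graphs given by Theorem \ref{thm:transfer}, on the other hand, are very large.

\begin{prob}
How few edges can a $3$-graph have if its saturation function is not $O(1)$, $\Theta(n)$ or $\Theta(n^2)$? Can two edges suffice in higher uniformities?
\end{prob}

Finally, it would be nice to know the asymptotic value of $sat_\ca(n,S_3)/n$.

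\end{document}
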